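\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{standing}{Standing assumptions}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\P{{\mathcal P}}
\def\NN{{\mathcal N}}
\def\M{{\mathcal M}}
\def\X{{\mathcal X}}
\def\W{{\mathcal W}}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\G{{\mathcal G}}
\def\S{{\mathcal S}}
\def\Q{{\mathcal Q}}
\def\KK{{\mathfrak K}}
\def\mix{{\mathrm{mix}}}
\def\PoA{{\mathrm{PoA}}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\diam}{diam}
\newcommand{\linf}{\liminf_{n\to\infty}\frac1n\log}
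\newcommand{\lsup}{\limsup_{n\to\infty}\frac1n\log}

\title[Rare equilibria without uniqueness]{Rare Nash Equilibria in Large Static Games without Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider an anonymous static game whose $n$ agents have independent and identically distributed types. Lacker and Ramanan proved a large deviation principle for its Nash equilibria when the limiting nonatomic game has a unique equilibrium. Without uniqueness, their bounds on the probability of finding an equilibrium in a given set do not match. We prove that their upper bound is the true exponential rate in several general settings: for exact pure equilibria of broad classes of discrete choice games, including every game perturbed by logit noise; for exact mixed equilibria of generic games with compact type space; and, with no additional hypothesis, for profiles with slowly vanishing average regret. For pure equilibria of smooth games with finitely many types and actions, the bound can fail to be sharp in a robust way. We improve it, and show that the improved bound is generically sharp. For congestion games we obtain a full large deviation principle in the Hausdorff metric. Consequences include large deviation principles for a uniformly chosen equilibrium and matching bounds for the tail of the price of anarchy. Counterexamples show that, for exact equilibria, no theorem of this kind holds for all games.
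\end{abstract}

\maketitle

\section{Introduction}

\subsection{Model Description}

We work in the model of Lacker and Ramanan \cite{LR}. Each of $n$ agents has a type $w_i\in\W$ and selects an action $x_i$ from a set $\C(w_i)\subset\X$. We call $m=\frac1n\sum_i\delta_{(w_i,x_i)}$ the \emph{distribution} of the profile $(x_1,\dots,x_n)$. Agent $i$ pays $F(m,w_i,x_i)$, and its \emph{regret} is
\[
F(m,w_i,x_i)-\min_{y\in\C(w_i)}F\Big(m+\tfrac1n\big(\delta_{(w_i,y)}-\delta_{(w_i,x_i)}\big),w_i,y\Big).
\]
The profile is a pure Nash equilibrium when all regrets vanish. The types are i.i.d.\ random variables $W_1,W_2,\dots$ with law $\lambda_0$. Our object of study is the random set $\NN_n$ of distributions of pure Nash equilibria.

The limiting objects are the \emph{Cournot-Nash equilibria}. These are the probability measures $m$ on $\W\times\X$ such that, for $m$-a.e.\ $(w,x)$, the action $x$ is a minimizer of $F(m,w,\cdot)$ on $\C(w)$. Write $\M$ for the set of all of them, and $\M(\lambda)$ for those whose first marginal $m^w$ is $\lambda$. With $H$ denoting relative entropy, put
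\[
I(m)=H(m^w|\lambda_0)\quad\text{for } m\in\M,\qquad I(m)=\infty\quad\text{otherwise.}
\]

\subsection{Discussion of Results and Related Work}

If $\M(\lambda)$ is a singleton for all $\lambda\ll\lambda_0$ and pure equilibria always exist, then any selection from $\NN_n$ obeys a large deviation principle (LDP) with rate function $I$ \cite[Theorem 2.4]{LR}. Without uniqueness, \cite[Theorem 2.7]{LR} gives an LDP for $\NN_n$ in the upper Vietoris topology. For the event that some equilibrium lies in a set $A$, it yields
\begin{align}
\lsup\PP(\NN_n\cap A\ne\emptyset)&\le-\inf\{H(\lambda|\lambda_0):\M(\lambda)\cap\overline A\neq\emptyset\}=-\inf_{\overline A}I,\label{eq:LRup}\\
\linf\PP(\NN_n\cap A\ne\emptyset)&\ge-\inf\{H(\lambda|\lambda_0):\M(\lambda)\subset A^\circ\}.\label{eq:LRlow}
\end{align}
The lower bound requires $A$ to contain \emph{all} the equilibria for some $\lambda$. It is typically vacuous when $A$ is a small ball around one of several equilibria.

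One would like \eqref{eq:LRup} to be sharp for every game. This is false, and in general no rate function will do (Example \ref{ex:parity}). We identify the rate in the following settings, without assuming that equilibria are unique or that pure equilibria exist.
\begin{enumerate}
\item The rate is $I$ for exact pure equilibria of discrete choice games without ties, under either of two structural conditions (Theorem \ref{th:exact}). No smoothness, stability or transversality is needed. This covers \emph{every} game of \cite{LR} once logit noise of any intensity is added (Corollary \ref{co:logit}).
\item The rate is $I$ for exact mixed equilibria of a generic game on arbitrary compact spaces (Theorem \ref{th:mixed}).
\item For pure equilibria of $C^1$ games with finite $\W$ and $\X$, a first-order condition removes part of $\M$ and improves \eqref{eq:LRup}. The improved bound is generically sharp (Theorem \ref{th:finite}).
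\item The rate is $I$ in every game if a slowly vanishing average regret is tolerated. For Lipschitz games on cubes we find the optimal tolerance (Theorem \ref{th:approx}).
\item For congestion games, the LDP of \cite[Theorem 2.7]{LR} holds in the Hausdorff metric (Theorem \ref{th:congestion}).
\end{enumerate}
We do not determine the rate for exact pure equilibria of noiseless games with a continuum of actions. Example \ref{ex:beauty} shows that it need not be $I$, even for smooth convex costs.

The later LDPs known to us \cite{DLR,LT} treat dynamic games with a unique limiting equilibrium. Closer to our subject is the question of which nonatomic equilibria are limits of finite ones. That all of them are limits of approximate equilibria goes back to Housman \cite{Hou} and Carmona \cite{Car}, and Theorem \ref{th:approx}(i)--(ii) is a large deviation version of that idea. Carmona and Podczeck \cite{CP20,CP21} obtain exact pure equilibria, either for generic distributions of payoffs or by choosing the payoffs of the finite games suitably. Here the types must be sampled from a fixed law, and the issue is the entropy cost of a favorable sample. The use of payoff noise to make equilibria strict is due to Harsanyi \cite{Har}.

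For a stopping game with i.i.d.\ signals, Nutz, San Martin and Tan \cite{NST} show that equilibria satisfying a transversality condition are limits of $n$-player equilibria, while certain others are not. A related count of metastable states in the mean-field random field Ising model appears in \cite{RTP}. Theorem \ref{th:exact} says that in static discrete choice games such distinctions disappear on the exponential scale. For congestion and potential games, \cite{CSSS,MMP} prove that Nash equilibria approach the set of nonatomic equilibria. Theorem \ref{th:congestion} rests on the reverse inclusion for congestion games.

\subsection{Motivation}

Multiple equilibria are the rule in models of coordination and social interaction. They are also common in traffic networks, where edge loads seldom determine route flows. An upper bound can certify that an undesirable equilibrium is unlikely. A matching lower bound is needed to say how unlikely it is, and to compare two rare outcomes. Our results also show that the nonatomic game alone does not always supply the answer: with finitely many types, the effect of order $1/n$ that an agent has on its own cost can change the exponential rate.

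\section{Statements of Main Results}

Proofs are given in Section \ref{se:proofs}, and counterexamples in Appendix \ref{ap:examples}. The following hypotheses are those of \cite{LR}, except that pure equilibria are not assumed to exist.

\begin{standing}
The space $\X$ is compact metric, and $\W$ is complete separable metric. The map $\C$ is lower hemicontinuous, with nonempty values and closed graph $\Gamma\subset\W\times\X$. The function $F:\P(\W\times\X)\times\W\times\X\to\R$ is bounded and continuous.
\end{standing}

Here $\P(\cdot)$ is the space of Borel probability measures, with the metric
\[
d(m,m')=\sup\Big\{\int\varphi\,d(m-m'):|\varphi|\le1,\ \mathrm{Lip}(\varphi)\le1\Big\}
\]
of weak convergence. We write $m^x$ for the second marginal of $m$, $T_\#m$ for an image measure, and $L_n=\frac1n\sum_{i\le n}\delta_{W_i}$. By \cite[Propositions 3.2, 3.3 and Lemma 3.11]{LR}, each $\M(\lambda)$ is nonempty and compact, $\M$ is closed, and $I$ has compact sublevel sets.

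\subsection{Sets of equilibria}

For $\epsilon\ge0$, let $\NN_n^\epsilon$ be the set of distributions of profiles, for the types $W_1,\dots,W_n$, in which every regret is at most $\epsilon$. Define $\overline\NN{}_n^\epsilon$ in the same way using the average of the $n$ regrets. Both equal $\NN_n$ when $\epsilon=0$. A mixed profile $\sigma\in\prod_i\P(\C(W_i))$ has mean distribution $m_\sigma=\frac1n\sum_i\delta_{W_i}\otimes\sigma_i$. Let $\NN_n^\mix$ be the set of mean distributions of mixed Nash equilibria.

These sets are compact and, by Berge's theorem, upper hemicontinuous in the type vector. They are therefore random elements of the space $\KK$ of compact subsets of $\P(\W\times\X)$, with the Hausdorff metric $d_H$ and with $\emptyset$ as an isolated point.

\begin{definition}
Random compact sets $\S_n$ satisfy the \emph{hitting LDP with rate function $I'$} if, for every open or closed $A\subset\P(\W\times\X)$,
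\[
-\inf_{A^\circ}I'\le\linf\PP(\S_n\cap A\ne\emptyset)\le\lsup\PP(\S_n\cap A\ne\emptyset)\le-\inf_{\overline A}I'.
\]
They satisfy the \emph{Hausdorff lower bound} if, for every $\lambda\in\P(\W)$ and $\eta>0$,
\[
\linf\PP\big(d_H(\S_n,\M(\lambda))<\eta\big)\ge-H(\lambda|\lambda_0).
\]
\end{definition}

The Hausdorff lower bound is the lower bound of \cite[Theorem 2.7]{LR} in a finer topology. It implies the lower bound in the hitting LDP with rate function $I$.

\subsection{Large deviation results for exact pure equilibria}

Our first theorem uses the following conditions.
\begin{enumerate}
\item[(N)] \emph{Finite menus and no ties.} The set $\C(w)$ is finite for $\lambda_0$-a.e.\ $w$. For each $m$, the function $F(m,w,\cdot)$ has a unique minimizer on $\C(w)$ for $\lambda_0$-a.e.\ $w$.
\end{enumerate}
Let $b_m:\W\to\X$ be a Borel selection of minimizers \cite[Theorem 18.19]{AB}. Call a type $w$ \emph{committed} if some $x\in\C(w)$ satisfies $F(m,w,x)<F(m',w,y)$ for all $m,m'$ and all $y\in\C(w)\setminus\{x\}$.
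\begin{enumerate}
\item[(A)] \emph{Aggregative interaction.} For some bounded Borel $\phi:\W\times\X\to\R^k$, the cost depends on $m$ only through $\int\phi\,dm$.
\item[(C)] \emph{Enough committed types.} For some Borel map $\phi$ from $\W\times\X$ to a Polish space, the cost depends on $m$ only through $\phi_\#m$. Moreover, there is a Borel set $\D$ of committed types such that, for each $m$, the map $T_m(w)=\phi(w,b_m(w))$ satisfies $(T_m)_\#\lambda_0\le C_m\,(T_m)_\#(\lambda_0|_\D)$ with $C_m<\infty$.
\end{enumerate}
In (C), one should think of $\phi$ as recording an agent's action and observable characteristics, but not its private shock.

\begin{theorem}\label{th:exact}
Assume {\rm(N)}, and either {\rm(A)} or {\rm(C)}. Then $\NN_n$ satisfies the hitting LDP with rate function $I$. Under {\rm(N)} and {\rm(A)}, it also satisfies the Hausdorff lower bound.
\end{theorem}

Examples \ref{ex:parity}--\ref{ex:email} show that one cannot drop the absence of ties, the finiteness of menus, or the requirement that (A) or (C) hold. Example \ref{ex:hausdorff} shows that (N) and (A) do not imply a full LDP in $\KK$. For additive random utility models, the theorem leads to a characterization.

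\begin{corollary}\label{co:additive}
Let $\X$ be finite, $\W=\R^\X$ and $\C\equiv\X$, and fix $\lambda_0$. The following are equivalent.
\begin{enumerate}[(i)]
\item For every continuous $f$, in the game $F(m,w,x)=\arctan(f(m^x,x)+w_x)$ the sets $\NN_n$ satisfy the hitting LDP with rate function $I$.
\item For all $x\ne y$, the law of $w_x-w_y$ under $\lambda_0$ has no atoms.
\end{enumerate}
\end{corollary}

The arctangent keeps $F$ bounded and has no effect on pure or Cournot-Nash equilibria.

Next, take any game satisfying the standing assumptions, a probability kernel $\pi$ with $\pi_w(\C(w))=1$, and $\beta>0$. Its \emph{logit perturbation} is defined through the continuous logit model (see \cite{Dag}). An agent of type $w$ receives, independently of the other agents, a Poisson process of offers $(x_j,\xi_j)$ with intensity $\pi_w(dx)e^\xi d\xi$ on $\X\times\R$. It accepts one offer $j$ and pays $F(m,w,x_j)+\xi_j/\beta$, where $m$ is the empirical distribution of types and accepted actions. For finite $\X$ and uniform $\pi_w$, this amounts to adding i.i.d.\ Gumbel utility shocks of scale $1/\beta$. Define
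\[
\Phi_\beta(m)(dw,dx)=\lambda_0(dw)\,\frac{e^{-\beta F(m,w,x)}\pi_w(dx)}{\int e^{-\beta F(m,w,y)}\pi_w(dy)}.
\]

\begin{corollary}\label{co:logit}
For every game, every $\pi$ and every $\beta>0$, the set of type-action distributions of exact pure Nash equilibria of the logit perturbation satisfies the hitting LDP with good rate function $m\mapsto H(m\,|\,\Phi_\beta(m))$.
\end{corollary}

This is the form of rate function familiar from weakly interacting particle systems \cite{Fis}.

\subsection{Large deviation results for generic games}

Recall that a set is \emph{residual} if its complement is a countable union of nowhere dense sets.

\begin{theorem}\label{th:mixed}
Let $\W$ be compact, and fix $\X$, $\C$ and $\lambda_0$. For a residual set of $F$ in $C(\P(\W\times\X)\times\W\times\X)$, with the supremum norm, $\NN_n^\mix$ satisfies the hitting LDP with rate function $I$ and the Hausdorff lower bound.
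\end{theorem}

Pure equilibria behave differently. Let $\W$ and $\X$ be finite. Regard $F$ as a map from the simplex $\P(\Gamma)$ to $\R^\Gamma$, and suppose that it is $C^1$. The effect of a deviation on the deviator's new cost is measured by
\[
\kappa_w(m;x,y)=\frac{d}{dt}\Big|_{t=0+}F\big(m+t(\delta_{(w,y)}-\delta_{(w,x)}),w,y\big).
\]
Let $\M^*$ be the set of $m\in\M$ such that
\begin{equation}\label{eq:cycle}
\sum_{j=1}^k\kappa_w(m;x_{j-1},x_j)\ge0
\end{equation}
for every $w$ and every cycle $x_0,x_1,\dots,x_k=x_0$ with $m\{(w,x_j)\}>0$ for all $j$. This set is closed. Put $I^*=I$ on $\M^*$ and $I^*=\infty$ elsewhere.

\begin{theorem}\label{th:finite}
Let $\W$ and $\X$ be finite with $|\W|\ge2$, and let $\lambda_0$ have full support. For every $F\in C^1(\P(\Gamma);\R^\Gamma)$, the bound \eqref{eq:LRup} holds with $I^*$ in place of $I$. For a residual set of $F$ in this space, $\NN_n$ satisfies the hitting LDP with rate function $I^*$.
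\end{theorem}

For instance, take the coordination game of \cite[Section 3.5]{LR}, in which $\W=\{-1,1\}$, $\X=\{0,1\}$ and $F(m,w,x)=-x(2m^x\{1\}+w)$. Let $0<\lambda_0\{1\}<1/2$. There is an $m\in\M(\lambda_0)$ with $m^x\{1\}=1/2$, in which type $-1$ uses both actions. The sum \eqref{eq:cycle} along the cycle $0,1,0$ is $-2$. Thus $I(m)=0$ while $I^*(m)=\infty$. By the intermediate value theorem, such an equilibrium persists under $C^1$-small perturbations of $F$.

\subsection{Large deviation results for approximate equilibria}

The sets $\NN_n^{\epsilon_n}$ are also treated in \cite[Theorem 3.6]{LR}, with the same gap as in \eqref{eq:LRup}--\eqref{eq:LRlow}.

\begin{theorem}\label{th:approx}\leavevmode
\begin{enumerate}[(i)]
\item For every game and every $\lambda_0$ there is a deterministic sequence $\bar\epsilon_n\to0$ with the following property. Whenever $\bar\epsilon_n\le\epsilon_n\to0$, the sets $\overline\NN{}_n^{\epsilon_n}$ satisfy the hitting LDP with rate function $I$ and the Hausdorff lower bound.
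\item The same is true of $\NN_n^{\epsilon_n}$ if $m\mapsto F(m,\cdot,\cdot)$ is continuous in the supremum norm, and in particular if $\W$ is compact.
\item Let $\W=[0,1]^{q_1}$ and $\X=[0,1]^{q_2}$ with $q_1,q_2\geq1$, let $q=q_1+q_2$, and let $\epsilon_n\to0$. The sets $\NN_n^{\epsilon_n}$ satisfy the hitting LDP with rate function $I$ for all $\lambda_0$, all $\C$, and all $F$ that are Lipschitz in $m$ uniformly in $(w,x)$, if and only if $n^{1/q}\epsilon_n\to\infty$.
\end{enumerate}
\end{theorem}

\subsection{Large deviation results for sequences of equilibria}

Without uniqueness an arbitrary selection need not satisfy an LDP, as noted in \cite{LR}. Two natural selections do. Below, the event $\{\mu_n\in A\}$ includes the requirement that there be an equilibrium to select.

\begin{corollary}\label{co:selection}\leavevmode
\begin{enumerate}[(i)]
\item Under the hypotheses of Theorem \ref{th:exact}, with $\X$ finite, let $\mu_n$ be the distribution of a pure Nash equilibrium chosen uniformly at random. Then $\mu_n$ satisfies the LDP with rate function $I$.
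\item Let $\S_n$ satisfy the hitting LDP with rate function $I'$. Let $\zeta$ be a random element of $\P(\W\times\X)$ with full support, independent of each $\S_n$. If $\mu_n$ is a measurably chosen point of $\S_n$ nearest to $\zeta$, then $\mu_n$ satisfies the LDP with rate function $I'$.
\end{enumerate}
\end{corollary}

\subsection{Price of anarchy}

Suppose that the average cost $V(m)=\int F(m,\cdot,\cdot)\,dm$ is positive on $\P(\Gamma)$. Let $v(\lambda)$ be the minimum of $V$ over $m\in\P(\Gamma)$ with $m^w=\lambda$. Let $v_n(\lambda)$ be the same minimum over distributions of $n$-player profiles. Put
\[
\PoA_n=\sup_{m\in\NN_n}\frac{V(m)}{v_n(L_n)},\qquad R(m)=\frac{V(m)}{v(m^w)},
\]
with $\sup\emptyset=-\infty$. For the upper tail of $\PoA_n$, \cite[Proposition 2.9]{LR} gives only an upper bound.

\begin{corollary}\label{co:poa}
If $\NN_n$ satisfies the hitting LDP with rate function $I'\in\{I,I^*\}$, then for every $r\in\R$,
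\[
-\inf_{R>r}I'\le\linf\PP(\PoA_n>r)\le\lsup\PP(\PoA_n\ge r)\le-\inf_{R\ge r}I'.
\]
The outer terms agree for all but countably many $r$.
\end{corollary}

\subsection{Congestion games}

Let $\W$ be finite, and let $\X$ consist of the nonempty subsets of a finite set $E$. Given continuous nondecreasing functions $c_e$, $e\in E$, let
\[
F(m,w,x)=\sum_{e\in x}c_e(\ell_e(m)),\qquad \ell_e(m)=m\{(w,x):e\in x\}.
\]
After discarding types of probability zero, we may assume that $\lambda_0$ has full support. Write $\Ent$ for Shannon entropy.

\begin{theorem}\label{th:congestion}
In every such game, $\lambda\mapsto\M(\lambda)$ is continuous for $d_H$, and $d_H(\NN_n,\M(L_n))\to0$ uniformly over type vectors. Moreover:
\begin{enumerate}[(i)]
\item The sets $\NN_n$ satisfy the LDP in $(\KK,d_H)$ with good rate function
\[
K\mapsto\inf\{H(\lambda|\lambda_0):\M(\lambda)=K\}.
\]
In particular, they satisfy the hitting LDP with rate function $I$.
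\item The distribution $\mu_n$ of a uniformly chosen pure Nash equilibrium satisfies the LDP with good rate function
\[
m\mapsto I(m)+\max_{\M(m^w)}\Ent-\Ent(m).
\]
\end{enumerate}
\end{theorem}

Thus a typical Nash equilibrium is close to the Cournot-Nash equilibrium of maximal entropy, a selection long used in traffic assignment \cite{RMH}.

\section{Proofs of main results}\label{se:proofs}

Section \ref{se:prelim} reduces the lower bounds to the construction of equilibria for suitably chosen types. Sections \ref{se:exact}--\ref{se:approx} carry out these constructions. The applications are proved in Sections \ref{se:cor} and \ref{se:cong}.

\subsection{Preliminaries}\label{se:prelim}

The function $G(m,w,x)=F(m,w,x)-\min_{y\in\C(w)}F(m,w,y)$ is bounded and continuous by Berge's theorem. A measure $m\in\P(\Gamma)$ lies in $\M$ exactly when $\int G(m,\cdot,\cdot)\,dm=0$. For $K\subset\W$ let
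\[
\omega_K(m,r)=\sup\{|F(m',w,y)-F(m,w,y)|:d(m',m)\le r,\ w\in K,\ y\in\X\}.
\]
This tends to $0$ with $r$ when $K$ is compact. A unilateral deviation moves the distribution by at most $2/n$. Hence, in a profile with distribution $m'$, an agent with $w_i\in K$ satisfies
\begin{equation}\label{eq:regret}
|\text{regret of agent }i-G(m,w_i,x_i)|\le2\,\omega_K\big(m,d(m,m')+2/n\big).
\end{equation}
If the distributions of a sequence of profiles converge to $m$ as $n\to\infty$, then \eqref{eq:regret} and tightness give
\begin{equation}\label{eq:avregret}
\text{average regret}\longrightarrow\int G(m,\cdot,\cdot)\,dm.
\end{equation}

For a mixed profile $\sigma$, let $c_i(\sigma,y)$ be the expected cost to agent $i$ of playing $y$. Suppose $\W$ is compact. The test functions defining $d$ then form a totally bounded set. By Chebyshev's inequality, the distance from the realized distribution to $m_\sigma$ tends to $0$ in probability, uniformly over types and $\sigma$. Since $F$ is uniformly continuous,
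\begin{equation}\label{eq:mixedcost}
c_i(\sigma,y)=F(m_\sigma,w_i,y)+o(1),\quad\text{uniformly in the types, $\sigma$, $i$ and $y$.}
\end{equation}

Fix a countable base of open sets of $\P(\W\times\X)$, and call a finite subfamily $\tau$ of it a \emph{pattern}. A set \emph{meets} $\tau$ if it intersects every member of $\tau$. Let
\[
h(\tau)=\inf\{H(\lambda|\lambda_0):\M(\lambda)\text{ meets }\tau\}.
\]
Parts (a) and (b) of the next lemma adapt the argument of \cite{LR}.

\begin{lemma}\label{le:basic}
Let $\S_n$ be $\NN_n^{\epsilon_n}$ or $\overline\NN{}_n^{\epsilon_n}$ with $0\le\epsilon_n\to0$, or $\NN_n^\mix$ with $\W$ compact.
\begin{enumerate}[(a)]
\item Along any subsequence of $n$, take type vectors with $L_n\to\lambda$ and points $m_n\in\S_n$. Then $(m_n)$ is precompact and its limit points lie in $\M(\lambda)$.
\item If $\M'$ contains all limit points arising in {\rm(a)}, then for closed $A$,
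\[
\lsup\PP(\S_n\cap A\ne\emptyset)\le-\inf_{A\cap\M'}I.
\]
\item The hitting LDP with rate function $I$ and the Hausdorff lower bound both hold if
\begin{equation}\label{eq:pattern}
\linf\PP(\S_n\text{ meets }\tau)\ge-h(\tau)\quad\text{for every pattern }\tau.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The sequence is tight because $m_n^w=L_n$ converges and $\X$ is compact. A limit point $m$ has $m^w=\lambda$ and $m(\Gamma)=1$. By \eqref{eq:avregret} or \eqref{eq:mixedcost}, $\int G(m,\cdot,\cdot)\,dm=0$.

(b) Let $c<\inf_{A\cap\M'}I$. By (a), each $\lambda$ in the compact set $\{H(\cdot|\lambda_0)\le c\}$ has an open neighborhood such that, for large $n$, $\S_n$ misses $A$ whenever $L_n$ lies in it. Let $U$ be the union of a finite subcover. For large $n$ the probability is at most $\PP(L_n\notin U)$, and Sanov's theorem gives the bound $-c$.

(c) Fix $\lambda$ and $\eta$. By (a), there is $r\in(0,\eta/4)$ such that, for large $n$, $d(L_n,\lambda)<r$ forces $\S_n$ into the $\eta/2$-neighborhood of $\M(\lambda)$. Take a finite $\eta/4$-net of $\M(\lambda)$. Let $\tau$ consist of one basic neighborhood of each point of the net, contained in the open $r$-ball around that point. Then $h(\tau)\le H(\lambda|\lambda_0)$. If $\S_n$ meets $\tau$, then $d(L_n,\lambda)<r$, and so $d_H(\S_n,\M(\lambda))<\eta$ for large $n$. This proves the Hausdorff lower bound, and (b) supplies the upper bound.
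\end{proof}

\begin{lemma}\label{le:tilt}
Let $Q_n\in\P(\W^n)$ satisfy $H(Q_n|\lambda_0^{\otimes n})\le nh+o(n)$, and suppose $Q_n(A_n)\to1$. Then $\linf\lambda_0^{\otimes n}(A_n)\ge-h$.
\end{lemma}

\begin{proof}
The data processing inequality, applied to $1_{A_n}$, gives
\[
-Q_n(A_n)\log\lambda_0^{\otimes n}(A_n)\le H(Q_n|\lambda_0^{\otimes n})+\log2.\qedhere
\]
\end{proof}

\subsection{Proofs for exact pure equilibria}\label{se:exact}

To realize $m\in\M(\lambda)$, it is not enough to sample the types from $\lambda$, because nearly indifferent agents react to the sampling error. Deleting such types is not enough either, because it moves the aggregate. We delete them and then restore the aggregate \emph{exactly}, at a vanishing cost in entropy.

\begin{proof}[Proof of Theorem \ref{th:exact}]
Fix $\lambda$ with $H(\lambda|\lambda_0)<\infty$, and let $\rho=d\lambda/d\lambda_0$. Fix $m_1,\dots,m_p\in\M(\lambda)$, where $p$ is arbitrary under (A) and $p=1$ under (C). Write $b_j=b_{m_j}$. By (N), $m_j$ is the image of $\lambda$ under $w\mapsto(w,b_j(w))$. Define the gap
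\[
\gamma(w)=\min_j\ \inf\{F(m_j,w,y)-F(m_j,w,b_j(w)):y\in\C(w),\ y\ne b_j(w)\}.
\]
The sets $\{\gamma<t\}$ are projections of Borel sets, so $\gamma$ is universally measurable. By (N), it is positive $\lambda_0$-a.e. Choose increasing compact sets $K_l$ with $\lambda_0(K_l)\to1$ and $\inf_{K_l}\gamma>0$. Under (A), put $\D=\emptyset$.

We will construct $\lambda_l\in\P(\W)$, for large $l$, with the following properties. Here $m_{j,l}$ is the image of $\lambda_l$ under $w\mapsto(w,b_j(w))$.
\begin{enumerate}
\item[(P1)] $\lambda_l(K_l\cup\D)=1$.
\item[(P2)] $F(m_{j,l},\cdot,\cdot)=F(m_j,\cdot,\cdot)$ for each $j$.
\item[(P3)] $\lambda_l\to\lambda$ in total variation, and $H(\lambda_l|\lambda_0)\to H(\lambda|\lambda_0)$.
\end{enumerate}

\emph{Step 1: These properties suffice.} Let $O_j\ni m_j$ be open, and take $l$ so large that $m_{j,l}\in O_j$ for all $j$. Sample the types i.i.d.\ from $\lambda_l$. The profile $(b_j(W_i))_{i\le n}$ has distribution $\nu_n\to m_{j,l}$ almost surely. An agent with type in $\D$ has no profitable deviation. By (P2), any deviation by an agent with type in $K_l$ raises its cost by at least
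\[
\inf_{K_l}\gamma-2\,\omega_{K_l}\big(m_{j,l},d(\nu_n,m_{j,l})+2/n\big),
\]
which is eventually positive. By (P1), the profile is then a Nash equilibrium. So with probability tending to one, $\NN_n$ intersects every $O_j$. Apply Lemma \ref{le:tilt} with $Q_n=\lambda_l^{\otimes n}$ and let $l\to\infty$. This gives
\[
\linf\PP(\NN_n\cap O_j\ne\emptyset\text{ for all }j)\ge-H(\lambda|\lambda_0),
\]
and Lemma \ref{le:basic} completes the proof.

\emph{Step 2: Construction under} (A). Let $\mathcal V\subset L^\infty(\lambda)$ be the finite-dimensional space spanned by $1$ and the coordinates of the functions $w\mapsto\phi(w,b_j(w))$. The bilinear forms $\int_{K_l}gu\,d\lambda$ on $\mathcal V$ converge to the inner product of $L^2(\lambda)$. For large $l$ there is therefore a unique $g_l\in\mathcal V$ with
\[
\int_{K_l}g_lu\,d\lambda=\int u\,d\lambda\quad\text{for all }u\in\mathcal V.
\]
Moreover $g_l\to1$ in $\mathcal V$, hence in $L^\infty(\lambda)$. For large $l$, $\lambda_l=g_l1_{K_l}\lambda$ is a probability measure satisfying (P1) and (P2). Its entropy is $\int_{K_l}g_l(\log g_l+\log\rho)\,d\lambda$. As $\log\rho\in L^1(\lambda)$, (P3) follows by dominated convergence.

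\emph{Step 3: Construction under} (C). We replace each deleted agent by a committed one with the same value of $\phi$. Let $T=T_{m_1}$ and $\alpha=T_\#(\lambda_0|_\D)$. By (C), the densities
\[
g=\frac{dT_\#\lambda}{d\alpha},\qquad g_l=\frac{dT_\#(\lambda|_{K_l^c})}{d\alpha}
\]
exist, and $g\ge g_l\downarrow0$ holds $\alpha$-a.e. Put
\[
\rho_l=\rho1_{K_l}+(g_l\circ T)1_\D,\qquad\lambda_l=\rho_l\lambda_0.
\]
Then $T_\#\lambda_l=T_\#\lambda$, so $\lambda_l$ is a probability measure satisfying (P1) and (P2). Also $\rho_l\to\rho$ a.e., and $\rho_l\le\rho+(g\circ T)1_\D$.

We have $g\le C_{m_1}\,dT_\#\lambda/dT_\#\lambda_0$ and $H(T_\#\lambda|T_\#\lambda_0)\le H(\lambda|\lambda_0)<\infty$. Therefore
\[
\int_\D(g\log^+g)\circ T\,d\lambda_0=\int\log^+g\;dT_\#\lambda<\infty.
\]
So the dominating function lies in $L\log L(\lambda_0)$, and dominated convergence gives (P3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:additive}]
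Condition (A) always holds, and (ii) gives (N). So (ii) implies (i).

Conversely, suppose that $w_y-w_x=c$ on a compact set $B$ with $\lambda_0(B)>0$. Fix an irrational $a\in(0,1)$. Let $f(\nu,x)=0$ and $f(\nu,y)=|\nu\{y\}-a|-c$. For the other actions, let $f$ be a constant so large that no type in $B$ uses them. Then
\[
m=\lambda_0(\cdot|B)\otimes\big(a\delta_y+(1-a)\delta_x\big)
\]
has $I(m)<\infty$. For $\delta>0$, let $O_\delta$ be the open set of measures giving mass greater than $a/2$ to $\{w:w_y-w_x>c-\delta\}\times\{y\}$. It contains $m$.

In a Nash equilibrium, any agent playing $y$ has $w_y-w_x<c$, because $a$ is irrational. So if $\NN_n$ intersects $O_\delta$, at least $an/2$ agents have $w_y-w_x\in(c-\delta,c)$. This has probability at most $2^np_\delta^{an/2}$, where $p_\delta=\lambda_0(c-\delta<w_y-w_x<c)$. Since $p_\delta\to0$, the lower bound fails for small $\delta$.
\end{proof}

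\begin{proof}[Proof of Corollary \ref{co:logit}]
Order the offers so that $\xi_1<\xi_2<\cdots$, and let $\theta=2\beta\|F\|_\infty$. An offer with $\xi_j>\xi_1+\theta$ costs more than the first offer, whatever the two distributions at which they are evaluated. Deleting these offers does not change the pure equilibria, and leaves a finite number $N$ of offers.

We encode the resulting game as follows. The extended type is
\[
\tilde w=\big(w,(x_j,\xi_j-\xi_1)_{j\le N}\big)\in\bigsqcup_{N\ge1}\W\times(\X\times[0,\theta])^N,
\]
with law $\tilde\lambda_0$. The action space is $\N\cup\{\infty\}$, and the admissible actions are $1,\dots,N$. Put $\phi(\tilde w,j)=(w,x_{j\wedge N})$ and
\[
\tilde F(\tilde m,\tilde w,j)=F\big(\phi_\#\tilde m,\phi(\tilde w,j)\big)+(\xi_{j\wedge N}-\xi_1)/\beta.
\]
The map $\phi$ is continuous, and the standing assumptions hold.

Fix $\tilde m$ and let $m=\phi_\#\tilde m$. Given $w$, the points $(x_j,\xi_j+\beta F(m,w,x_j))$, $j\geq1$, form a Poisson process with intensity $e^{-\beta F(m,w,x)}\pi_w(dx)e^\xi d\xi$. Its lowest point is a.s.\ unique, which gives (N). The first coordinate of that point has law proportional to $e^{-\beta F(m,w,x)}\pi_w(dx)$. Thus the map $T=T_{\tilde m}$ depends only on $m$, up to null sets, and
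\[
T_\#\tilde\lambda_0=\Phi_\beta(m)\le e^\theta\lambda_0(dw)\pi_w(dx).
\]
The types in $\D=\{N=1\}$ are committed. The sequence $(\xi_j)$ is independent of $(w,x_1)$, so
\[
T_\#(\tilde\lambda_0|_\D)=\PP(N=1)\,\lambda_0(dw)\pi_w(dx),\qquad \PP(N=1)=e^{-\theta}.
\]
Hence (C) holds and Theorem \ref{th:exact} applies.

The hitting LDP passes through the continuous map $\phi_\#$ by taking preimages. The resulting rate function is good, and its value at $m$ is
\[
\inf\{H(\lambda|\tilde\lambda_0):T_\#\lambda=m\}=H(m|T_\#\tilde\lambda_0)=H(m|\Phi_\beta(m)).
\]
The first equality is the data processing inequality, which is attained when $d\lambda/d\tilde\lambda_0$ is a function of $T$.
\end{proof}

\subsection{Proofs for generic games}

Both proofs follow the philosophy of Fort's essential fixed points \cite{Fort}. We show that a small perturbation of $F$ makes a given equilibrium robustly attainable. We then use the fact that the boundary of an open set is nowhere dense.

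\begin{proof}[Proof of Theorem \ref{th:mixed}]
For a pattern $\tau$ and a rational $h$, let $\G(\tau,h)$ be the interior of the set of $F$ for which $\linf\PP(\NN_n^\mix\text{ meets }\tau)\ge-h$. We claim that $F\in\overline{\G(\tau,h)}$ whenever, in the game $F$, some $\M(\lambda)$ with $H(\lambda|\lambda_0)\le h$ meets $\tau$. Granting this, every $F$ outside the countably many boundaries $\partial\G(\tau,h)$ satisfies \eqref{eq:pattern}, and Lemma \ref{le:basic} applies.

To prove the claim, choose distinct $m_1,\dots,m_p\in\M(\lambda)$ such that $\{m_1,\dots,m_p\}$ meets $\tau$. Choose a continuous $\varphi:\W\times\X\to\ell^2$ whose coordinates separate measures. Then $|m-m'|:=\|\int\varphi\,d(m-m')\|$ metrizes the compact space $\P(\W\times\X)$. For $\eta>0$ and $z\in\W\times\X$, let
\[
F_j(m,z)=F(m_j,z)+\eta\Big\langle\int\varphi\,d(m-m_j),\,\varphi(z)\Big\rangle.
\]
Take $r>0$ so small that the balls $B_j=\{|m-m_j|\le2r\}$ are disjoint, each lies in those members of $\tau$ that contain its center, and $|F_j-F|\le\eta$ for $m\in B_j$. By Tietze's theorem there is $F'$ with $\|F'-F\|_\infty\le\eta$ and $F'=F_j$ for $m\in B_j$. It suffices to show that $F'\in\G(\tau,h)$.

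Let $\|F''-F'\|_\infty<\delta:=\eta r^2/4$, and let $c_i$ be the expected costs in the game $F''$. Fix $j$. Let $\chi$ be continuous with values in $[0,1]$, equal to $1$ on $\{|m-m_j|\le r\}$ and to $0$ off $B_j$. For any type vector, the Kakutani-Fan-Glicksberg theorem \cite[Corollary 17.55]{AB} gives a mixed profile $\sigma$ in which each $\sigma_i$ is concentrated on the minimizers over $\C(w_i)$ of
\[
y\mapsto\chi(m_\sigma)\,c_i(\sigma,y)+(1-\chi(m_\sigma))\,F_j(m_\sigma,w_i,y).
\]
By \eqref{eq:mixedcost}, this function is within $\delta+o(1)$ of $F_j(m_\sigma,w_i,\cdot)$.

Let $m$ be any limit point of $m_\sigma$ as $n\to\infty$ and $L_n\to\lambda$. Then $m\in\P(\Gamma)$ and $m^w=\lambda$, and
\[
\int F_j(m,\cdot)\,dm\le\int\min_{y\in\C(w)}F_j(m,w,y)\,\lambda(dw)+2\delta\le\int F_j(m,\cdot)\,dm_j+2\delta.
\]
Since $m_j\in\M(\lambda)$, we have $\int F(m_j,\cdot)\,d(m-m_j)\ge0$. Therefore $\eta|m-m_j|^2\le2\delta<\eta r^2$.

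It follows that $|m_\sigma-m_j|<r$ for all large $n$ and all $L_n$ in some neighborhood of $\lambda$. In that case $\chi(m_\sigma)=1$, so $\sigma$ is a mixed Nash equilibrium of $F''$. This holds for each $j$, so $\NN_n^\mix$ meets $\tau$. The lower bound in Sanov's theorem proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:finite}]
\emph{Step 1: The upper bound.} Let $m_n\to m$ be distributions of Nash equilibria, along a subsequence. Take a cycle as in \eqref{eq:cycle}. For large $n$ some agent of type $w$ plays $x_{j-1}$, and does not gain by moving to $x_j$. Hence
\[
0\le F(m_n,w,x_j)-F(m_n,w,x_{j-1})+n^{-1}\kappa_w(m;x_{j-1},x_j)+o(1/n).
\]
Summing over $j$ gives \eqref{eq:cycle}. Now apply Lemma \ref{le:basic}(b) with $\M'=\M^*$.

\emph{Step 2: Reduction of the lower bound.} For $O$ in a countable base of $\P(\Gamma)$, consider those $F$ such that, for all large $n$, $O$ contains the distribution of an $n$-player pure Nash equilibrium for some type vector. Let $\G(O)$ be the interior of this set of $F$. We claim that $F\in\overline{\G(O)}$ whenever $\M^*\cap O\neq\emptyset$ in the game $F$.

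Granting this, let $F$ lie in none of the boundaries $\partial\G(O)$. Then each $m\in\M^*$ is the limit of a full sequence of equilibrium distributions $m_n$. By the method of types \cite[Section 2.1.1]{DZ},
\[
\PP(m_n\in\NN_n)=\PP(L_n=m_n^w)\ge(n+1)^{-|\W|}e^{-nH(m_n^w|\lambda_0)}.
\]
Since $H(\cdot|\lambda_0)$ is continuous, the lower bound follows.

\emph{Step 3: A perturbation.} Let $m\in\M^*\cap O$. For each $w$ choose a best response $x_w$ to $m$, with $m\{(w,x_w)\}>0$ if $m^w\{w\}>0$. For small $t>0$, the measure
\[
m'=(1-t)m+\frac t{|\W|}\sum_w\delta_{(w,x_w)}
\]
lies in $O$. Let $S$ be its support. Each section $S_w=\{x:(w,x)\in S\}$ is nonempty, and is either a singleton or the corresponding section of the support of $m$.

Add to $F$ the affine function that makes its value and derivative at $m'$ equal to those of the original $F$ at $m$. Then add the function
\[
(\mu,w,x)\mapsto t1_{S^c}(w,x)+t(\mu-m')\{(w,x)\}.
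\]
The last term raises $\kappa_w(m';x,y)$ by $t$ for $x\ne y$. The resulting $F'$ tends to $F$ in $C^1$ as $t\to0$, and has two properties:
\begin{enumerate}[(a)]
\item the set of minimizers of $F'(m',w,\cdot)$ on $\C(w)$ is exactly $S_w$;
\item the sums \eqref{eq:cycle} for $F'$ at $m'$ are positive for all simple cycles in $S_w$ of length at least two.
\end{enumerate}

Let $\Q$ be the quotient of $\R^S$ by the functions of $w$ alone, with the norm
\[
\|z\|=\max_w\max_{x,y\in S_w}|z(w,x)-z(w,y)|.
\]
Write $[F'](\mu)\in\Q$ for the class of $F'(\mu,\cdot,\cdot)|_S$. Let $\mathcal T\subset\R^S$ be the space of vectors with sum zero, and let $\Lambda=\mathcal T\cap\Z^S$. Let $A:\mathcal T\to\Q$ be the derivative of $[F']$ at $m'$.

The lattice $\Lambda$ has rank $|S|-1$, which exceeds $\dim\Q=|S|-|\W|$. By Kronecker's theorem, almost every linear map $\mathcal T\to\Q$ sends $\Lambda$ to a dense set. We add to $F'$ an arbitrarily small linear function of $\mu-m'$, so that (a) and (b) persist and also
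\begin{enumerate}
\item[(c)] $A\Lambda$ is dense in $\Q$.
\end{enumerate}

\emph{Step 4: $F'\in\G(O)$.} Abbreviate $\kappa_w(x,y)=\kappa_w(m';x,y)$, computed for $F'$. By (b), there is $c>0$ such that the weights $\kappa_w(x,y)-c$, $x\ne y$, have no negative cycle in any $S_w$. Let $z_0(w,x)$ be the least weight of a path in $S_w$ from $x$ to $x_w$. Then
\begin{equation}\label{eq:potential}
z_0(w,x)-z_0(w,y)\le\kappa_w(x,y)-c\qquad\text{for distinct }x,y\in S_w.
\end{equation}
By (c) and compactness, there is a finite $\Lambda_0\subset\Lambda$ with the following property: for each $v\in\mathcal T$ with $\|v\|_\infty\le1$, some $u\in\Lambda_0$ satisfies $\|A(v+u)-z_0\|<c/4$.

Let $F''$ be close to $F'$ in $C^1$. By (c), $A$ is surjective. The inverse function theorem gives $m''$ with support $S$ and $[F''](m'')=0$, where $m''\to m'$ as $F''\to F'$. For each $n$, round $nm''$ to a vector $nm''+v_n\in\Z^S$ with sum $n$ and $\|v_n\|_\infty\le1$. Choose $u_n\in\Lambda_0$ for $v_n$ as above, and set
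\[
m_n=m''+(v_n+u_n)/n.
\]
For large $n$, this is the distribution of an $n$-player profile, and its support is $S$. If $A''$ is the derivative of $[F'']$ at $m''$, then
\[
z_n:=n[F''](m_n)=A''(v_n+u_n)+o(1).
\]
Since $\Lambda_0$ is finite, there is a neighborhood of $F'$ such that each $F''$ in it satisfies $\|z_n-z_0\|<c/2$ for large $n$. Shrinking the neighborhood, we may also assume that $m''\in O$, that the coefficients $\kappa''$ of $F''$ at $m''$ are within $c/4$ of $\kappa$, and that actions outside $S_w$ remain strictly worse at $m''$.

Deviations to actions outside $S_w$ are then unprofitable for large $n$. If an agent of type $w$ moves from $x$ to another $y\in S_w$, then $n$ times the increase in its cost is
\[
\kappa''_w(x,y)-\big(z_n(w,x)-z_n(w,y)\big)+o(1)\ge c/4+o(1),
\]
by \eqref{eq:potential}. So for all large $n$, $m_n$ is an equilibrium distribution in $O$. This proves the claim in Step 2.
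\end{proof}

\subsection{Proofs for approximate equilibria}\label{se:approx}

\begin{proof}[Proof of Theorem \ref{th:approx}]
(i) and (ii). Write $\S_n^\epsilon$ for $\overline\NN{}_n^\epsilon$ in case (i), and for $\NN_n^\epsilon$ in case (ii). Let $m\in\M(\lambda)$, and sample pairs $(W_i,X_i)$ i.i.d.\ from $m$. Almost surely, their empirical distribution tends to $m$ and $G(m,W_i,X_i)=0$ for all $i$. The average regret tends to $0$ by \eqref{eq:avregret}. In case (ii), so does the largest regret, by \eqref{eq:regret} with $K=\W$.

Hence, for fixed $\epsilon>0$, the set $\S_n^\epsilon$ intersects any given neighborhood of $m$ with $\lambda^{\otimes n}$-probability tending to one. Intersecting finitely many such events and using Lemma \ref{le:tilt}, we obtain \eqref{eq:pattern} for $\S_n^\epsilon$.

Enumerate the patterns as $\tau_1,\tau_2,\dots$. Choose $N_1<N_2<\cdots$ such that
\[
\PP(\S_n^{1/l}\text{ meets }\tau_i)\ge e^{-n(h(\tau_i)+1/l)}\qquad\text{for }n\ge N_l,\ i\le l.
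\]
Put $\bar\epsilon_n=1/l$ for $N_l\le n<N_{l+1}$, and $\bar\epsilon_n=1$ for $n<N_1$. The sets $\S_n^\epsilon$ increase with $\epsilon$, so \eqref{eq:pattern} holds for $\S_n^{\epsilon_n}$ whenever $\epsilon_n\ge\bar\epsilon_n$. Now apply Lemma \ref{le:basic}(c).

(iii) Suppose $n^{1/q}\epsilon_n\to\infty$, and choose integers $k=k_n=o(n)$ with $k^{-1/q}=o(\epsilon_n)$. Fix $m$ with $I(m)<\infty$, and let $\lambda=m^w$. We use stratified sampling along a space-filling curve.

Let $\psi:[0,1]\to[0,1]^q$ be a surjection that is H\"older of order $1/q$ with constant $C$, such as Hilbert's curve. Lift $m$ to $[0,1]$ through a Borel right inverse of $\psi$, and let $g$ be the quantile function of the lift. Then $\psi\circ g$ maps Lebesgue measure to $m$. Split $(0,1)$ into intervals $J_1,\dots,J_k$ of lengths $n_l/n$, with integers $1\le n_l\le2n/k$.

Take $n$ i.i.d.\ uniform variables $U_i$, and condition on each $J_l$ containing exactly $n_l$ of them. By Stirling's bounds, this event has probability
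\[
\frac{n!}{n^n}\prod_l\frac{n_l^{n_l}}{n_l!}\ge\big(e\sqrt{2n/k}\big)^{-k}=e^{-o(n)}.
\]
Each $U_i$ is still uniform after conditioning. Put $(W_i,X_i)=\psi(g(U_i))$, and let $Q_n$ be the conditional law of the types. Its marginals are $\lambda$, and $dQ_n/d\lambda^{\otimes n}\le e^{o(n)}$. Hence
\[
H(Q_n|\lambda_0^{\otimes n})=H(Q_n|\lambda^{\otimes n})+nH(\lambda|\lambda_0)\le nI(m)+o(n).
\]
Since $\sum_l\diam g(J_l)\le1$, the distribution $\nu_n$ of the profile satisfies
\[
d(\nu_n,m)\le\frac{2C}k\sum_l(\diam g(J_l))^{1/q}\le2Ck^{-1/q}=o(\epsilon_n).
\]
By \eqref{eq:regret} and the Lipschitz property, $\nu_n\in\NN_n^{\epsilon_n}$ a.s.\ for large $n$. Lemma \ref{le:tilt} gives the lower bound, and Lemma \ref{le:basic}(b) the upper bound.

Conversely, suppose $\epsilon_n\le Mn^{-1/q}$ for infinitely many $n$. Let $m_*$ be Lebesgue measure on $[0,1]^q$, and let $\lambda_0=m_*^w$ and $\C\equiv\X$. Testing against the distance to the support, truncated at $1$, shows that any measure $\nu$ supported on at most $n$ points has $d(\nu,m_*)\ge c_qn^{-1/q}$, with $c_q>0$.

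Let $F(m,w,x)=M'x^1d(m,m_*)$, where $x^1$ is the first coordinate of $x$ and $M'>4M/c_q$. Then $I(m_*)=0$, and the open set $O=\{m:\int x^1\,dm>1/4\}$ contains $m_*$. A profile with distribution in $O$ has an agent with $x^1>1/4$. That agent could pay $0$, so its regret exceeds $Mn^{-1/q}$. Thus $\NN_n^{\epsilon_n}$ surely misses $O$ for infinitely many $n$.
\end{proof}

\subsection{Proofs for selections and the price of anarchy}\label{se:cor}

\begin{proof}[Proof of Corollary \ref{co:selection}]
In both parts the upper bound is inherited from the hitting LDP. Write $B(m,r)$ for an open ball. In (ii), if $B(m,r)$ contains $\zeta$ and intersects $\S_n$, then $\mu_n\in B(m,3r)$. The lower bound follows by independence.

For (i), we show that the number of equilibria is subexponential. Fix $\lambda\ll\lambda_0$ and $\delta>0$. For $m\in\M(\lambda)$ and $r>0$, consider the types $w$ having an action $x\in\C(w)$ such that
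\[
F(m',w,x)<F(m'',w,y)\quad\text{for all }y\in\C(w)\setminus\{x\}\text{ and }m',m''\in B(m,2r).
\]
Let $\W(m,r)$ be the interior of this set of types. As $\X$ is finite, $\C$ is locally constant. So any type with a unique best response to $m$ lies in $\W(m,r)$ for small $r$. By (N) and compactness, we can cover $\M(\lambda)$ by balls $B(m_j,r_j)$, $j\le p$, with $\lambda(\W(m_j,r_j))>1-\delta$.

By Lemma \ref{le:basic}(a) and the portmanteau theorem, $\lambda$ has an open neighborhood $U$ with the following property. For large $n$ and $L_n\in U$, these balls cover $\NN_n$, and $L_n(\W(m_j,r_j))>1-\delta$ for all $j$. In an equilibrium with distribution in $B(m_j,r_j)$, the actions of agents with types in $\W(m_j,r_j)$ are determined once $n>2/r_j$. So there are at most $p|\X|^{\delta n}$ equilibria. For any open $O$ intersecting $\M(\lambda)$,
\[
\PP(\mu_n\in O)\ge p^{-1}|\X|^{-\delta n}\,\PP\big(\NN_n\cap O\cap\{m:m^w\in U\}\ne\emptyset\big).
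\]
Apply Theorem \ref{th:exact} and let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:poa}]
We first show that $v_n(\lambda_n)\to v(\lambda)$ whenever $n$-point empirical measures $\lambda_n$ converge to $\lambda$, possibly along a subsequence. Tightness and continuity of $V$ give $\liminf v_n(\lambda_n)\ge v(\lambda)$.

For the reverse inequality, let $m$ attain $v(\lambda)$. By Skorohod's theorem we may take $(W,X)\sim m$ and $W^n\sim\lambda_n$ with $W^n\to W$ a.s. Let $X^n$ be a measurably chosen point of $\C(W^n)$ nearest to $X$. Lower hemicontinuity gives $X^n\to X$, so the law $\nu_n$ of $(W^n,X^n)$ tends to $m$. Given a type vector with empirical measure $\lambda_n$, let the agents draw actions independently from the conditional laws of $\nu_n$. The resulting distribution has mean $\nu_n$, and its integral against a bounded function has variance $O(1/n)$. It therefore tends to $m$ in probability. Hence $\limsup v_n(\lambda_n)\le V(m)$.

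Consequently, each $m\in\M$ with $R(m)>r$ has an open neighborhood in which every $n$-player distribution $\nu$ satisfies $V(\nu)>rv_n(\nu^w)$, for large $n$. This gives the lower bound.

The same holds with both inequalities reversed. Let $c<\inf_{R\ge r}I'$, and cover the compact set $\{I'\le c\}$ by finitely many neighborhoods of the latter kind, with union $O$. For large $n$, $\PoA_n\ge r$ forces the compact set $\NN_n$ to intersect $O^c$, on which $I'>c$. This gives the upper bound. Finally, the outer terms agree wherever the monotone function $r\mapsto\inf_{R\ge r}I'$ is continuous.
\end{proof}

\subsection{Proofs for congestion games}\label{se:cong}

\begin{proof}[Proof of Theorem \ref{th:congestion}]
\emph{Step 1: Every Cournot-Nash equilibrium is attained.} Take type vectors with $L_n\to\lambda$ along a subsequence, and let $m'\in\M(\lambda)$. We show that the distance from $m'$ to $\NN_n$ tends to $0$. It suffices to do so along a further subsequence.

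Rosenthal's potential \cite{Ros} is
\[
U_n(m)=\sum_eu_{n,e}(\ell_e(m)),\qquad u_{n,e}(s)=\int_0^sc_e(\lceil nr\rceil/n)\,dr.
\]
Each $u_{n,e}$ is convex. A unilateral deviation changes $nU_n$ by the change in the deviator's cost. So a minimizer $m_n$ of $U_n$, among distributions of profiles with the given types, lies in $\NN_n$. By Lemma \ref{le:basic}(a), we may assume that $m_n\to m\in\M(\lambda)$.

Put $v=m'-m$ and $a_e=c_e(\ell_e(m))$, and extend $\ell_e$ linearly. The equilibrium conditions for $m$ and $m'$ give
\[
\sum_ec_e(\ell_e(m))\,\ell_e(v)\ge0\ge\sum_ec_e(\ell_e(m'))\,\ell_e(v).
\]
Each term $\big(c_e(\ell_e(m'))-c_e(\ell_e(m))\big)\ell_e(v)$ is nonnegative, so all of them vanish. Thus $c_e=a_e$ on the interval between $\ell_e(m)$ and $\ell_e(m')$. In particular, if $m$ or $m'$ charges $(w,x)$, then $x$ minimizes $\sum_{e\in x}a_e$ over $\C(w)$.

Let $\mathcal L$ be the space of $z\in\R^\Gamma$ such that $z^w=0$, $z(w,x)=0$ whenever $v(w,x)=0$, and $\ell_e(z)=0$ whenever $\ell_e(v)=0$. On the support of such a $z$, the quantity $\sum_{e\in x}a_e$ depends only on $w$. Hence
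\begin{equation}\label{eq:flat}
\sum_ea_e\ell_e(z)=\sum_{(w,x)}z(w,x)\sum_{e\in x}a_e=0\qquad\text{for }z\in\mathcal L.
\end{equation}

The space $\mathcal L$ contains $v$ and is defined by equations with integer coefficients. Given $t\in(0,1)$, we can therefore choose $z_n\in\mathcal L\cap n^{-1}\Z^\Gamma$ with $z_n\to tv$. Let $m_n'=m_n+z_n$, which tends to $(1-t)m+tm'$. This limit is positive wherever $v\ne0$, and $z_n$ vanishes elsewhere. So for large $n$, $m_n'$ is the distribution of a profile with the given types.

If $\ell_e(v)\ne0$, then $\ell_e(m_n')$ converges to an interior point of an interval on which $c_e=a_e$. For large $n$, the derivative of $u_{n,e}$ at $\ell_e(m_n')$ is then $a_e$, and convexity gives
\[
u_{n,e}(\ell_e(m_n))\ge u_{n,e}(\ell_e(m_n'))-a_e\ell_e(z_n).
\]
This inequality is trivial if $\ell_e(v)=0$. Summing over $e$ and using \eqref{eq:flat}, we get $U_n(m_n)\ge U_n(m_n')$. So $m_n'$ is also a minimizer, and lies in $\NN_n$. Letting $t\uparrow1$ completes the step.

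\emph{Step 2: Uniform convergence.} Step 1, Lemma \ref{le:basic}(a) and compactness of $\M(\lambda)$ show that
\begin{equation}\label{eq:hconv}
d_H(\NN_n,\M(\lambda))\to0\quad\text{whenever }L_n\to\lambda\text{ along a subsequence.}
\end{equation}
Given $\lambda^k\to\lambda$, use \eqref{eq:hconv} to choose $n_k\uparrow\infty$ and type vectors with $d(L_{n_k},\lambda^k)<1/k$ and $d_H(\NN_{n_k},\M(\lambda^k))<1/k$. A second application of \eqref{eq:hconv} gives $\M(\lambda^k)\to\M(\lambda)$. So $\M(\cdot)$ is continuous. Since $\P(\W)$ is compact, \eqref{eq:hconv} now yields $d_H(\NN_n,\M(L_n))\to0$ uniformly.

Part (i) follows from Sanov's theorem, the contraction principle and exponential equivalence \cite[Theorems 4.2.1 and 4.2.13]{DZ}.

\emph{Step 3: Uniform selection.} For fixed types, the number of profiles with distribution $m$ is
\[
\exp\big(n\Ent(m)-n\Ent(m^w)+O(\log n)\big),
\]
and there are polynomially many distributions. By Step 2, uniformly over the possible values $m$ of $\mu_n$,
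\[
-\frac1n\log\PP(\mu_n=m)=H(m^w|\lambda_0)+\max_{\M(m^w)}\Ent-\Ent(m)+o(1).
\]
The main term is continuous in $m$. The set of possible values has polynomial size and, by Step 2, converges to $\M$ in the Hausdorff metric. This proves (ii).
\end{proof}

\appendix

\section{Counterexamples}\label{ap:examples}

In all four examples $\C\equiv\X$ and pure equilibria always exist, so the hypotheses of \cite[Theorem 2.7]{LR} hold. When $\X=\{0,1\}$, we write $p=m^x\{1\}$.

\begin{example}[No theorem holds for all games]\label{ex:parity}
Let $\W$ be finite, $\X=\{0,1\}$ and $F(m,w,x)=x(p-1/2)^2$. For even $n$, any profile with $p=1/2$ is a Nash equilibrium. For odd $n$, action $1$ is strictly dominated. So the event that some equilibrium has $p\ge1/3$ is certain for even $n$, while the event that some equilibrium has $p>1/4$ is impossible for odd $n$.

Neither $\NN_n$ nor $\NN_n^\mix$ satisfies a hitting LDP with any rate function. Thus one cannot omit the absence of ties in Theorem \ref{th:exact}, genericity in Theorems \ref{th:mixed} and \ref{th:finite}, or monotonicity in Theorem \ref{th:congestion}.
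\end{example}

\begin{example}[Infinite menus]\label{ex:beauty}
Let $\lambda_0$ be uniform on $\W=[-1/4,1/4]$, and let $\X=[-1,1]$. Put $F(m,w,x)=(x-w-\bar m)^2$, where $\bar m$ is the mean action. Best responses to $m$ are unique, and (A) holds. The law of $(W_1,W_1)$ has $I=0$ and $\bar m=0$.

Let $n\ge2$. In a Nash equilibrium, $x_i-w_i-\bar m>0$ forces $x_i=-1$, and hence $\bar m<-3/4$. Likewise, $x_i-w_i-\bar m<0$ forces $\bar m>3/4$. An equilibrium with $|\bar m|<3/4$ therefore has $x_i=W_i+\bar m$ for all $i$. Averaging gives $\sum_iW_i=0$, which has probability zero.
\end{example}

\begin{example}[Neither (A) nor (C)]\label{ex:email}
This example uses the contagion idea of Rubinstein \cite{Rub}. A type is a pair $(k,\xi)\in\N\times[1,2]$. The level $k\ge1$ has probability $2^{-k}$, and $\xi$ is independent and uniform. Let $\X=\{0,1\}$, and let $p_k(m)$ be the mass of agents of level $k$ who play $1$. Put
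\[
F(m,(k,\xi),x)=x\big(\xi-3\min\{1,2^{k+1}p_{k+1}(m)\}\big).
\]
Condition (N) holds, and $I(\lambda_0\otimes\delta_1)=0$. In a finite game, an agent of highest level among those playing $1$ has regret at least $1$. So for every $\epsilon<1$, the only element of $\NN_n^\epsilon$ is $L_n\otimes\delta_0$. This also shows that the extra hypothesis in Theorem \ref{th:approx}(ii) cannot be dropped.
\end{example}

\begin{example}[No full LDP in the Hausdorff metric]\label{ex:hausdorff}
Let $\lambda_0$ be uniform on $\W=[0,1]$, and let $\X=\{0,1\}$. Put
\[
F(m,w,0)=3\sqrt p,\qquad F(m,w,1)=w+\sqrt p\,\cos(\pi/p),
\]
extended continuously to $p=0$. Conditions (N) and (A) hold. The profile in which all agents play $1$ is always an equilibrium. The profile in which all play $0$ is an equilibrium if and only if $W_i+(-1)^nn^{-1/2}\ge0$ for all $i$. This always holds for even $n$, and has probability $(1-n^{-1/2})^n\to0$ for odd $n$.

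Suppose that exactly $k\in[1,n-1]$ agents play $1$ in an equilibrium. Each of the others has
\[
W_i\ge3\sqrt{k/n}-\sqrt{(k+1)/n}\ge\tfrac32\sqrt{k/n}.
\]
Hence $k\le4n/9$, and at most $k$ types lie below $\frac32\sqrt{k/n}$. The number of such types is binomial with mean $\frac32\sqrt{kn}\ge2k$. By the Chernoff bound, an equilibrium with $0<p<1$ exists with probability at most $ne^{-\sqrt n/8}$.

So $\NN_n\to\{\lambda_0\otimes\delta_1\}$ in probability along odd $n$. Along even $n$, it never enters a fixed $d_H$-ball around that singleton. No LDP in $(\KK,d_H)$ is compatible with both facts.
\end{example}

\end{document}
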